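# Spacetime metric from linear p-form electrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the metric-free Maxwell equations for a field strength of any degree $k$ in any dimension $n$, with a general local and linear constitutive law. Absence of birefringence yields a Lorentzian metric in closed form, and we determine *all* laws with this property. For $3\le k\le n/2$ they include Lagrangian laws of positive energy which are not a Hodge star plus an axion. For $n=2k$, the closure relation singles out the Hodge star among the nonbirefringent laws of definite energy.

---

The Maxwell equations can be written down before spacetime has been given a metric. The light cone then has to come from the constitutive law. Two questions arise: which laws produce a metric, and how much of the law does this metric fix?

In four dimensions, Obukhov and Hehl [1] imposed a closure relation on a symmetric linear law and constructed the metric explicitly, using formulas of Urbantke; Peres and Schönberg were forerunners [2]. The law turns out to be a multiple of the Hodge star. Lämmerzahl and Hehl, and Itin [3], later obtained the light cone by forbidding birefringence. Favaro and Bergamin [4], using the normal forms of [5], proved that a symmetric nonbirefringent law with a Lorentzian cone consists of a Hodge star, a dilaton factor and an axion. Without the symmetry there are further examples, the Q-media [6].

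All of these results concern 2-forms in four dimensions. String theory and supergravity also contain field strengths of degree three, four and five. The Fresnel equation for 2-forms has been extended to any dimension [7], but we know of no classification for higher degrees.

This letter answers both questions in every dimension and degree, without assuming a Lagrangian. We show that a law is free of birefringence exactly when it can be written as
$$(F+\text{lower degrees})\,a=(H+\text{lower degrees})\,b,$$
where $a,b$ are elements of a Clifford module which obey two nondegeneracy conditions (Theorem 1). It follows that the conclusion of [4] holds for 2-forms in all dimensions $n\ge4$ and fails from degree three on (Theorem 2). Finally we prove the counterpart of the result of [1] in all even dimensions (Theorem 3).

Our tools are the Dirac equation for differential forms, due to Kähler [8], and the forms which are closed on shell. For the Hodge star the latter were determined in [9]. A link between modules over a quadric and Clifford modules is known in algebra [10], but we shall not need it.

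**(1) *Field equations and the postulate of no birefringence:*** Let $n\ge3$, $1\le k\le n-1$ and $l=n-k$. The field strength $F$ is a $k$-form, the excitation $H$ is an $l$-form, and
$$dF=0,\qquad dH=0,\qquad H=\kappa F. \tag{1}$$
Here $\kappa:\Lambda^k\to\Lambda^l$ is any real linear map, and $\Lambda^m=\Lambda^mV$, with $V$ the space of covectors. Our statements concern $\kappa$ at one point, so we take it to be constant and fix an orientation. The law is *Lagrangian* if $F'\wedge\kappa F=F\wedge\kappa F'$.

The amplitudes of plane waves with wave covector $q\neq0$ form the space
$$\Pi_q=\{F:\ q\wedge F=0,\ q\wedge\kappa F=0\}.$$
We call $q$ noncharacteristic if $\Pi_q=0$. Since $\binom{n-1}{k}+\binom{n-1}{l}=\binom nk$, the map
$$\Lambda^k\to (q\wedge\Lambda^k)\oplus(q\wedge\Lambda^l),\qquad F\mapsto(q\wedge F,\ q\wedge\kappa F) \tag{2}$$
is then bijective.

Take coordinates $(t,x^a)$ with $\tau=dt$ noncharacteristic, and split $F=B+\tau\wedge E$, $H=\mathcal D+\tau\wedge\mathcal H$. By (2), we may use $u=(B,\mathcal D)$ in place of $F$. Equations (1) say that $B$ and $\mathcal D$ are spatially closed and that
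$$\partial_tu=\Omega^a\partial_au,\qquad \Omega(\xi)u:=\xi_a\Omega^au=(\xi\wedge E,\ \xi\wedge\mathcal H). \tag{3}$$
For a spatial covector $\xi\ne0$, the constraints define the space
$$T_\xi=\{u:\ \xi\wedge B=0=\xi\wedge\mathcal D\},\qquad \dim T_\xi=2\nu,\qquad \nu=\tbinom{n-2}{k-1}.$$
The image of $\Omega(\xi)$ lies in $T_\xi$. Its eigenspace in $T_\xi$ with eigenvalue $\omega$ is $\Pi_{\xi+\omega\tau}$.

We call $\kappa$ **nonbirefringent** if, in some such coordinates, *the restriction of $\Omega(\xi)$ to $T_\xi$ is diagonalizable, with exactly two distinct real eigenvalues, for every $\xi\ne0$.* Thus a wave of given $\xi$ contains just two frequencies, whatever its polarization. No metric and no quadratic dispersion relation has been assumed.

**(2) *The metric and the wave equation:*** Let $\omega_+(\xi)>\omega_-(\xi)$ be the two frequencies. Their multiplicities are traces of continuous projectors, and are therefore constant on the connected set $\xi\neq0$. The reflection $\xi\to-\xi$ exchanges them. Hence both equal $\nu$, and
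$$\operatorname{tr}\Omega(\xi)=\nu(\omega_++\omega_-),\qquad \operatorname{tr}\Omega(\xi)^2=\nu(\omega_+^2+\omega_-^2).$$
Consequently $-(\omega-\omega_+)(\omega-\omega_-)$ is a quadratic form $g^{ij}q_iq_j$ in $q=\xi+\omega\tau$, with
$$g^{00}=-1,\qquad g^{0a}=\frac{\operatorname{tr}\Omega^a}{2\nu},\qquad g^{ab}=\frac{\operatorname{tr}(\Omega^a\Omega^b)}{2\nu}-2g^{0a}g^{0b}. \tag{4}$$
This form equals $-(\omega-g^{0a}\xi_a)^2+\frac14(\omega_+-\omega_-)^2$, so its signature is $(-+\dots+)$. Its null cone is the set of characteristic covectors. The conformal class of $g$ therefore depends on $\kappa$ alone.

Let $R=\mathbb R[\partial_0,\dots,\partial_{n-1}]$. Let $\mathcal M$ be the graded $R$-module of linear constant-coefficient expressions in $F$ and its derivatives, taken modulo (1) and the derivatives of (1). We write $\approx$ for equality in $\mathcal M$, that is, on shell. With $\Box=g^{ij}\partial_i\partial_j$, we claim
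$$\Box F\approx0. \tag{5}$$

We use the exactness of the Koszul complex in the following form. For $m\ge1$, a linear functional on $\Lambda^m$ which is polynomial in $q$ and vanishes on $q\wedge\Lambda^{m-1}$ factors, with polynomial coefficients, through $q\wedge:\Lambda^m\to\Lambda^{m+1}$.

By (3), $\Box u\approx Q(\partial_a)u$, where $Q(\xi)=-(\Omega-\omega_+)(\Omega-\omega_-)$ is polynomial in $\xi$ and vanishes on $T_\xi$. By Koszul exactness in the spatial variables, $Q(\partial_a)u$ is a combination of derivatives of the constraints. This proves (5).

Conversely, suppose that (5) holds for a Lorentzian $g$. Then any timelike $\tau$ is noncharacteristic. Insert the solutions $\exp[i(\xi_ax^a+t\Omega)]u_0$, with $u_0\in T_\xi$, into (5). This gives $(\Omega-\omega_+)(\Omega-\omega_-)=0$ on $T_\xi$, where $\xi+\omega_\pm\tau$ are the two distinct null covectors on the line $\xi+\mathbb R\tau$. Both eigenvalues occur, by the multiplicity argument above. So $\kappa$ is nonbirefringent, with respect to every timelike $\tau$.

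**(3) *Forms that are closed on shell:*** A form has *order* $r$ if its components are constant linear combinations of the $r$-th derivatives of $F$. Forms of negative degree are zero.

**Lemma.** *Suppose that a noncharacteristic covector exists.*

*(a) If $\Theta$ has order one and $d\Theta\approx0$, then $\Theta\approx d\Theta'$ with $\Theta'$ of order zero.*

*(b) If $\Theta$ has order zero and degree $m\le n-1$, and $d\Theta\approx0$, then $\Theta=F\wedge\alpha+H\wedge\beta$ with unique constant forms $\alpha,\beta$.*

*Proof.* Put $P_0=\Lambda^k$ and $P_i=\Lambda^{k+i}\oplus\Lambda^{l+i}$ for $i\ge1$. Transpose the map (2) and the maps $q\wedge:P_i\to P_{i+1}$, and replace $q$ by $\partial$. This gives a complex
$$\cdots\to R\otimes P_2^*\to R\otimes P_1^*\to R\otimes P_0^*\to\mathcal M\to0. \tag{6}$$
It is exact at $P_0^*$ by the definition of $\mathcal M$, and at $P_i^*$, $i\geq2$, by Koszul exactness. An element of the kernel at $P_1^*$ annihilates the image of (2). Hence it annihilates $(q\wedge\Lambda^k)\oplus(q\wedge\Lambda^l)$ for generic $q$, and so for all $q$. Koszul exactness applies again.

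Thus (6) is a free resolution whose maps are linear in $\partial$. It follows that $\operatorname{Tor}^R_i(\mathcal M,\mathbb R)\cong P_i^*$, concentrated in degree $i$.

The same graded groups can be computed from the Koszul resolution of $\mathbb R$ [11]. This computation gives the complex $(\mathcal M\otimes\Lambda,d)$. Its cohomology at form degree $m$ and order $r$ is the part of $\operatorname{Tor}_{n-m}$ of degree $n-m+r$. It therefore vanishes for $r=1$, which is (a).

For $r=0$ and $m\le n-1$, we learn that the closed $m$-forms make up a space of dimension $\dim P_{n-m}=\dim\Lambda^{m-k}+\dim\Lambda^{m-l}$. So only the uniqueness in (b) remains. Suppose that $F\wedge\alpha+\kappa F\wedge\beta=0$ for all $F$, and multiply by a noncharacteristic $q$. By (2), $q\wedge F$ and $q\wedge\kappa F$ can be chosen independently. Since $m+1\le n$, we obtain $q\wedge\alpha=0=q\wedge\beta$. This holds for an open set of $q$, so $\alpha=\beta=0$. ∎

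**(4) *From Maxwell to Kähler–Dirac:*** Assume (5). The metric turns $\Lambda$ into the Clifford algebra $Cl$, with $q\Phi=q\wedge\Phi+q^\sharp\rfloor\Phi$ and $q^2=g^{ij}q_iq_j$. We write $\langle\Phi\rangle_m$ or $\Phi_m$ for the part of degree $m$, $I$ for the unit volume form, and $Cl^{[m]}$ for the elements with the parity of $m$. We set
$$Cl_m=\Lambda^m\oplus\Lambda^{m-2}\oplus\Lambda^{m-4}\oplus\cdots .$$
Multiplication by $I$ maps $\Lambda^m$ onto $\Lambda^{n-m}$, whence
$$\dim Cl_{k-1}+\dim Cl_{l-1}=\dim Cl_{k-2}+\dim Cl_l=2^{n-1}. \tag{7}$$
The Kähler–Dirac operator $D=dx^i\partial_i=d+\delta$ satisfies $\delta^2=0$ and $D^2=d\delta+\delta d=\Box$.

We now complete $F$ to a solution of $D\Psi\approx0$. Put $\Psi_{k+2}=0$ and $\Psi_k=F$. Suppose that forms of order zero have been found down to degree $m$, with $d\Psi_m+\delta\Psi_{m+2}\approx0$. Then
$$d\,\delta\Psi_m=\Box\Psi_m-\delta\, d\Psi_m\approx\delta\delta\Psi_{m+2}=0.$$
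By part (a) of the Lemma, $\delta\Psi_m\approx-d\Psi_{m-2}$ for some $\Psi_{m-2}$ of order zero, and the descent continues. The same argument applies to $H$. We obtain linear algebraic functions of $F$,
$$\Psi=F+\Psi_{k-2}+\cdots,\qquad X=H+X_{l-2}+\cdots,\qquad D\Psi\approx0\approx DX. \tag{8}$$

Let $\mathcal N$ be the space of all $Cl$-valued $\Theta$ of order zero with $D\Theta\approx0$, and let $\mathcal N_m$ consist of those with values in $Cl_m$. Since $D$ acts from the left, $\mathcal N$ is a right $Cl$-module. The map $(\alpha,\beta)\mapsto\Psi\alpha+X\beta$ gives bijections
$$Cl_{m-k}\oplus Cl_{m-l}\to\mathcal N_m\quad(m\le n-1),\qquad\quad Cl_l\oplus Cl_{k-2}\to\mathcal N_n. \tag{9}$$
Indeed, the part of degree $m$ of $\Theta\in\mathcal N_m$ is closed on shell, while that of $\Psi\alpha+X\beta$ is $F\wedge\alpha_{m-k}+H\wedge\beta_{m-l}$. The first bijection thus follows from part (b) by induction on $m$. For the second, note that every $n$-form linear in $F$ is uniquely of the form $F\wedge\alpha_l$, and then use the case $m=n-2$.

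The even and odd parts of a solution are solutions. Hence $\mathcal N=\mathcal N_n\oplus\mathcal N_{n-1}$, and $\dim\mathcal N=2^n$ by (7).

**(5) *The general nonbirefringent law:*** Let $K\subset Cl\oplus Cl$ be the right submodule of pairs with $\Psi\alpha+X\beta=0$. By (9), $K=K_0\oplus K_1$, where
$$\begin{aligned}
Cl^{[l]}\oplus Cl^{[k]}&=K_0\oplus(Cl_l\oplus Cl_{k-2}),\\
Cl^{[l-1]}\oplus Cl^{[k-1]}&=K_1\oplus(Cl_{l-1}\oplus Cl_{k-1}).
\end{aligned}$$
Let $M=M_0\oplus M_1$ be the annihilator of $K$ under the nondegenerate pairing $\langle\Phi\alpha+Y\beta\rangle_n$. Because $K$ is a right module,
$$M=\{(\Phi,Y):\ \Phi\alpha+Y\beta=0\ \text{ for all }(\alpha,\beta)\in K\}.$$
So $M$ is a left submodule, and it contains $(\Psi(F),X(F))$ for every $F$. The annihilator of $Cl_m$ in $Cl^{[n-m]}$ is $Cl_{n-m-2}$. Therefore
$$\begin{aligned}
Cl^{[k]}\oplus Cl^{[l]}&=M_0\oplus(Cl_{k-2}\oplus Cl_l),\\
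Cl^{[k-1]}\oplus Cl^{[l-1]}&=M_1\oplus(Cl_{k-1}\oplus Cl_{l-1}).
\end{aligned}$$

The quotient $Z=(Cl\oplus Cl)/M=Z_0\oplus Z_1$ is a *graded* left module: covectors exchange its two summands. Let $a$ and $b$ be the classes of $(1,0)$ and $(0,-1)$. Then $(\Phi,Y)\mapsto\Phi a-Yb$ gives bijections
$$Cl_{k-2}\oplus Cl_l\to Z_0,\qquad Cl_{k-1}\oplus Cl_{l-1}\to Z_1, \tag{10}$$
and we have
$$\boxed{\ (F+\Psi_{k-2}+\Psi_{k-4}+\cdots)\,a=(H+X_{l-2}+X_{l-4}+\cdots)\,b\ } \tag{11}$$

Conversely, take any graded left module $Z$ and homogeneous elements $a,b$ obeying (10). By the first bijection, (11) determines $H$ and all the auxiliary forms as linear functions of $F$. This defines a law $\kappa$.

Applying $D$ to (11) gives $(D\Psi)a=(DX)b$. On shell the leading terms $dF$ and $dH$ vanish, so $D\Psi$ takes values in $Cl_{k-1}$ and $DX$ in $Cl_{l-1}$. The second bijection forces $D\Psi\approx0\approx DX$. Hence $\Box\Psi\approx0$, and (5) holds. We have proved our main result.

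**Theorem 1.** *Let $n\ge3$ and $1\le k\le n-1$. For a linear law $\kappa$ and a Lorentzian metric $g$, the following are equivalent:*

*(i) $\kappa$ is nonbirefringent, and its metric (4) is conformal to $g$.*

*(ii) $\Box F\approx0$.*

*(iii) $\kappa$ is given by (11), for a graded module $Z$ over the Clifford algebra of $g$ and homogeneous elements $a,b\in Z$ obeying (10).*

By (7), $Z$ has dimension $2^n$, and (10) only asks that two determinants be nonzero.

**(6) *Explicit form and an example:*** In this section $k\le l$. An invertible law with $k>l$ reduces to this case when $F$ and $H$ are exchanged. A tilde denotes reversal of Clifford products. The Hodge star is fixed by $F'\wedge{*F}=\langle\tilde F'F\rangle_0I$, so that $*F=\epsilon FI$ with $\epsilon=(-1)^{k(k-1)/2}$.

Choose $Z=Cl$, $b=1$ and $a=\epsilon wI$, where $w=w_0+w_2+w_4+\cdots$ is even. Conditions (10) say that the bilinear form
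$$\chi_w(\Phi',\Phi)=\langle\tilde\Phi'\Phi w\rangle_0$$
is nondegenerate on $Cl_{k-2}$ and on $Cl_{k-1}$. We call such a $w$ *admissible*; every $w$ near $1$ qualifies. The law (11) becomes
$$H=\kappa_wF=*\langle\Psi w\rangle_k,\qquad \langle\Psi w\rangle_m=0\quad\text{for }m<k. \tag{12}$$
In other words, $F'\wedge\kappa_wF$ is $I$ times the Schur complement of $\chi_w$ on $Cl_k$ with respect to the block $Cl_{k-2}$. Only $w_0,\dots,w_{2k}$ enter, so we take $w\in Cl_{2k}$.

*Different $w$ give different laws.* Suppose that $\kappa_w=\kappa_{w'}$. By (9), $\mathcal N_{k-2}=0$, so the two forms $\Psi$ agree. The difference of the two forms $X$ is $\epsilon\Psi(w-w')I$, and it lies in $\mathcal N_{l-2}=\Psi\,Cl_{n-2k-2}$. The map $c\mapsto\Psi c$ is injective, because $\mathcal N=\Psi\,Cl$ has dimension $2^n$. So $(w-w')I\in Cl_{n-2k-2}$. But $(w-w')I$ contains only degrees $\ge n-2k$. Thus $w=w'$.

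*Symmetry and the axion.* The transpose of $\chi_w$ is $\chi_{\tilde w}$, and transposition commutes with taking the Schur complement. Hence $\kappa_w$ is Lagrangian exactly when $w=\tilde w$. The top part $w_{2k}$ does not affect $\Psi$. It adds to $H$ an arbitrary axion term $F\wedge\theta$, with $\theta\in\Lambda^{n-2k}$.

*Completeness.* For a general $Z$, (10) shows that the summands of the graded module $Z/(Cl\,b)$ have dimension at most $\dim Cl_{k-2}$. Let $s_n\geq2^{\lfloor (n-1)/2\rfloor}$ be the smallest dimension of a nonzero real module of the even Clifford algebra. If $\dim Cl_{k-2}<s_n$, then $Z=Cl\,b\cong Cl$, and the law is some $\kappa_w$. For $k=1,2,3$ we have $\dim Cl_{k-2}=0,1,n$. Since $s_6=8$ and $s_7=s_8=16$ [12], the inequality holds in all three cases.

**Theorem 2.** *Let $k\le n/2$ and fix $g$. The admissible $w\in\Lambda^0\oplus\Lambda^2\oplus\dots\oplus\Lambda^{2k}$ give pairwise distinct nonbirefringent laws (12). These are all the nonbirefringent laws with the light cone of $g$ if $k\le3$, and for any $k$ once $n$ is large enough. The law $\kappa_w$ is Lagrangian exactly when $w=w_0+w_4+w_8+\cdots$. It has the form $f\,{*F}+F\wedge\theta$ exactly when $w=w_0+w_{2k}$.*

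For $k=2$, a Lagrangian leaves only the dilaton $w_0$ and the axion $w_4$, in every dimension. For $k\ge3$, the 4-form $w_4$ is a new field.

This field cannot be removed by an invertible algebraic redefinition of $F$. Suppose that such a substitution turned (1) into $dF'=0=d{*F'}$. Part (b) of the Lemma would give $H=f\,{*F'}+F'\wedge\theta$. It would also make $F$ a multiple of $F'$ or, for $n=2k$, a combination of $F'$ and $*F'$. Then $\kappa$ itself would be a multiple of the Hodge star plus an axion.

The first new case is the Kalb–Ramond field, $k=3$, $n\ge6$. Put $w=f(1+C)$ with a 4-form $C$. Then (12) gives $\Psi_1=-\langle FC\rangle_1$, and the *general* Lagrangian nonbirefringent law is
$$F\wedge H=f\Big[\tfrac16F_{ijk}F^{ijk}-\tfrac14C^{ijkl}F_{ijm}F_{kl}{}^{m}-\tfrac1{36}\,C^{ijkm}C^{rst}{}_{m}F_{ijk}F_{rst}\Big]I. \tag{13}$$
Its light cone is exactly that of $g$. It has $15$ parameters beyond metric and dilaton for $n=6$, and $210$ for $n=10$.

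For instance, let $C=c\,e_1e_2e_3e_4$ in an orthonormal coframe $e_0,\dots,e_{n-1}$. Let $F_{(r)}$ be the part of $F$ with $r$ indices in $\{1,2,3,4\}$, and let $\pm$ denote the (anti-)selfdual parts in this 4-plane. With Lorentzian squares, the bracket in (13) is
$$F_{(0)}^2+F_{(1)}^2+(1-c)(F_{(2)}^{+})^2+(1+c)(F_{(2)}^{-})^2+(1-c^2)F_{(3)}^2 .$$
For $f>0$ and $|c|<1$, the element $w$ is admissible and the energy is positive.

One can see directly how the speed of light is preserved. In a wave running along $x^1$ with magnetic field $F_{123}$, the Gauss law induces a longitudinal field $F_{014}=cF_{023}$. The electric term then acquires the same factor $1-c^2$ as the magnetic one.

**(7) *Energy and the closure relation:*** In the coordinates of the postulate, with $v=\partial_t$, the energy density is
$$\mathcal E(F)=\tfrac12\,\tau\wedge\big[(-1)^kB\wedge\mathcal H-E\wedge\mathcal D\big].$$
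For the Hodge star in orthonormal coordinates it equals $\frac12(|E|^2+|B|^2)I$.

Let $\Sigma\cong S^{n-2}$ be the celestial sphere, consisting of the null covectors with $g(q,\tau)=-1$. The spaces $\Pi_q$ form a vector bundle $\Pi$ of rank $\nu$ over $\Sigma$. For $F=q\wedge A\in\Pi_q$ we have $F\wedge H=0$, and so
$$\mathcal E(F)=-\tau\wedge(v\rfloor F)\wedge H=-q(v)\,\tau\wedge A\wedge H. \tag{14}$$
Suppose that $\mathcal E$ is definite. Then $q(v)$ has a constant sign on $\Sigma$. Moreover, (14) shows that the map
$$\Pi_q\to\Lambda^{k-1}\big(V/\langle\tau,q\rangle\big),\qquad q\wedge A\mapsto[A], \tag{15}$$
is injective. Both sides have dimension $\nu$, so it is an isomorphism of bundles.

The module $Z$ also determines $\Pi$, through the exact sequence
$$0\to\ker\big(q|_{Cl_{k-1}\oplus Cl_{l-1}}\big)\to\ker\big(q|_{Z_1}\big)\to\Pi_q\to0. \tag{16}$$
To see this, write $z\in Z_1$ as $\Phi a-Yb$ according to (10). Then $qz=0$ means that $(q\Phi,qY)=(\Psi(F),X(F))$, where $F=q\wedge\Phi_{k-1}\in\Pi_q$. This defines the last map and identifies its kernel.

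For surjectivity, let $F\in\Pi_q$. Then $q\Psi=0=qX$ by (10). Any $\Theta\in Cl_m$ with $q\Theta=0$ lies in $q\,Cl_{m-1}$: its top part is some $q\wedge A$, so we can subtract $qA$ and use induction on $m$. Hence $(\Psi,X)=(q\Phi,qY)$, as required.

For even $n$ we use the following standard fact [12]. The even Clifford algebra has two irreducible complex modules $S_\pm$, on which $I$ takes opposite values. The kernels of $\tau q$ in $S_\pm$ are the half-spinor bundles of $\Sigma$. With a suitable orientation, their Chern characters integrate to $\pm1$. If $Z_1\otimes\mathbb C=m_+S_+\oplus m_-S_-$, then (16) yields
$$m_+-m_-=\int_\Sigma\operatorname{ch}(\Pi\otimes\mathbb C)+\text{a number independent of }\kappa. \tag{17}$$

A first consequence is that *for $k\le l$, every nonbirefringent law of definite energy is a limit of laws (12); if $n\not\equiv2 \pmod 4$, so is every nonbirefringent law.* Indeed, $Z$ is determined by $Z_1$ as a module of the even algebra. For $n\not\equiv2\pmod4$ this algebra is simple, so $Z\cong Cl$ by dimension. For even $n$ and definite energy, (15) and (17) show that $m_\pm$ are the same as for the Hodge star, and again $Z\cong Cl$. Choose the isomorphism so that $b$ is even. A small shift of $b$ by a scalar preserves (10) and makes $b$ invertible. Right multiplication by $b^{-1}$ then brings (11) into the form (12).

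Now let $n=2k$, keep the energy definite, and impose the closure relation
$$\kappa^2=\sigma f^2,\qquad \sigma=(-1)^{k+1}=I^2,\qquad f\neq0. \tag{18}$$
For $k=2$ this is the relation of [1]. We scale $\kappa$ so that $f=1$, and fix $j\in\mathbb C$ with $j^2=\sigma$.

By (18), $F\mapsto\kappa F$ is a symmetry of (1). The completions (8) are unique, since $\mathcal N_{k-2}=0$. Hence $X=\Psi\circ\kappa$ and $X\circ\kappa=\sigma\Psi$. So $K$ is invariant under $(\alpha,\beta)\mapsto(\sigma\beta,\alpha)$, and $M$ is invariant under
$$J(\Phi,Y)=(Y,\sigma\Phi).$$
Thus $J$ is an automorphism of the graded module $Z$, with $Jb=-a$. It acts on the whole sequence (16), and on $\Pi$ it acts as $\kappa$.

Complexify, and let $\Pi^\pm$ and $Z_1^\pm$ be the eigenspaces with eigenvalues $\pm j$. By (10), $Z_1^\pm$ both have dimension $\dim Cl_{k-1}$. The two eigenspaces in the first term of (16) are copies of the complexified $\ker(q|_{Cl_{k-1}})$. Therefore a formula (17) holds for each pair $(Z_1^\pm,\Pi^\pm)$, with a common constant.

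Here the energy enters. On the complexified right side of (15), define a Hermitian form $h$ by
$$h(A)\,I=-j\,\tau\wedge\bar A\wedge q\wedge A .$$
It does not depend on $\kappa$ or $v$. For $F=q\wedge A\in\Pi_q^\pm$, (14) gives
$$\mathcal E(\operatorname{Re}F)+\mathcal E(\operatorname{Im}F)=\pm\, q(v)\,h(A)\,I.$$
So $\Pi^+$ and $\Pi^-$ are complementary subbundles, with $h$ positive on one and negative on the other. The same is true for the Hodge star. In any two such splittings the positive subbundles are isomorphic, by projection along a negative one, and likewise the negative subbundles. By (17), the modules $Z_1^\pm$ therefore agree, up to order, with those of the Hodge star.

For the Hodge star, $Z=Cl\,b$ and $Jb=-\epsilon Ib$, so that $J=\pm I$ on $Z_1$. One eigenspace of $J$ then contains only copies of $S_+$, and the other only copies of $S_-$. We have just shown that the same holds for $\kappa$. Hence $J=\pm I$ on $Z_1$ for $\kappa$ as well. Covectors commute with $J$ and anticommute with $I$, so $J=\mp I$ on $Z_0$.

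It follows that $a=-Jb$ equals $Ib$ up to a sign. Then (11) is solved by $H=\pm FI$, with no auxiliary forms. This proves:

**Theorem 3.** *Let $n=2k\ge4$. A nonbirefringent law of definite energy which obeys the closure relation (18) is $H=\pm f\,{*F}$, where $*$ is the Hodge star of the metric (4).*

None of the three hypotheses can be dropped from this statement, even for Lagrangian laws.

*Closure* is needed, by (13) with $n=6$.

*Absence of birefringence* is needed for every $k\ge3$. Let $L$ act invertibly on the magnetic part of $F$, and let it act on the electric part so as to preserve the wedge pairing. Then $L^{-1}{*}L$ is Lagrangian, obeys (18) and has positive energy. Its magnetic energy is an arbitrary positive quadratic form in $\binom{2k-1}{k}>n$ variables. These laws therefore have more parameters than the multiples of Hodge stars.

*Definite energy* is needed for $n=8$, $k=4$. The commuting involutions $e_1e_2e_3e_4$, $e_1e_2e_5e_6$, $e_1e_3e_5e_7$ generate a group $\Gamma$. It consists of $1$ and seven 4-forms, whose index sets are the complements of the lines of a Fano plane. Put
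$$w=1-\tfrac14\sum_{\gamma\in\Gamma}\gamma,\qquad\text{so that}\quad w^2=1,\quad\tilde w=w .$$

To check admissibility, note that right multiplication by $\Gamma$ groups the basis monomials, up to signs, into orbits of eight. For monomials without $e_0$, the degrees in an orbit are
$$(0,4^7),\qquad(1,3^4,5^3),\qquad(2^3,4^4,6)\qquad\text{or}\qquad(3^7,7),$$
where exponents denote multiplicities. A factor $e_0$ raises all degrees by one. If an orbit has $r$ members in $Cl_2$ or in $Cl_3$, the corresponding block of $\chi_w$ has determinant $\pm(1-r/4)$. Only $r=0,1,3,5,7$ occur, so $w$ is admissible.

From $X=\Psi wI$ we get $XwI=-\Psi$, that is, $\kappa_w^2=-1$. This law is Lagrangian and nonbirefringent and obeys closure. By Theorem 2 it is not a Hodge star.

**(8) *Outlook:*** A single light cone always yields a conformal metric, and it always turns the Maxwell equations into Kähler–Dirac equations. In the Lagrangian laws (12), the fields that accompany the metric are forms of degree $0,4,8,\dots$, up to $2k$. The dilaton and the axion of four-dimensional electrodynamics are the first two members of this series. For higher field strengths, couplings such as $C$ in (13) break Lorentz invariance without changing any propagation speed.

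Our postulate requires a complete set of polarizations. It is thus stronger than the factorization of the Fresnel polynomial used in [3,4], which also allows Jordan blocks in $\Omega(\xi)$. Such blocks produce plane waves that grow with $|\xi|t$, and we have not classified the corresponding laws. We have also not decided whether modules $Z\not\cong Cl$ actually occur for $n\equiv2\pmod4$ and indefinite energy. Theorem 1 includes them if they do.
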